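# Conditional Log-Laplace Functionals of Immigration Superprocesses with Rough Dependent Spatial Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** An immigration superprocess with dependent spatial motion on the line is studied for an arbitrary non-zero square-integrable correlation kernel and bounded Borel coefficients. Its stochastic equation always has a solution whose conditional Laplace functionals, given the common noise, are represented by a stochastic log-Laplace equation. A necessary and sufficient condition is found for this representation to hold for every solution, or equivalently for uniqueness in law. When the condition fails, a second solution with atoms is constructed. The condition is made explicit in several cases.

## 1 Introduction

Superprocesses with dependent spatial motion (SDSM) describe branching populations on the real line whose members feel a common noise. The model is due to Wang [16, 17] and was extended by Dawson, Li and Wang [6]. Throughout this paper, $h\in L^2(\mathbb R)$ is non-zero, and $c,b,\sigma$ are bounded Borel functions with $\sigma\ge0$. Put
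$$\rho(z)=\int h(y-z)h(y)\,dy,\quad \gamma(z)=\rho(0)-\rho(z),\quad a=c^2+\rho(0),\quad A\phi=\tfrac12a\phi''-b\phi .$$
An individual moves by $d\xi=c(\xi)dB+\int h(y-\xi)W(dt,dy)$, where $B$ is its own Brownian motion and $W$ is a time-space white noise shared by all. Let $M(\mathbb R)$ be the space of finite measures with the weak topology, and let $\mu,m\in M(\mathbb R)$. The SDSM with immigration (SDSMI) is governed by the equation
$$
\begin{aligned}
\langle\phi,X_t\rangle={}&\langle\phi,\mu\rangle+t\langle\phi,m\rangle+\int_0^t\langle A\phi,X_s\rangle ds+\int_0^t\!\!\int\phi(x)Z(ds,dx)\\
&+\int_0^t\!\!\int\langle h(y-\cdot)\phi',X_s\rangle W(ds,dy),\qquad \phi\in C_b^2(\mathbb R).
\end{aligned}\tag{1.1}
$$
A *solution* consists of a filtration $(\mathcal F_t)$, an $(\mathcal F_t)$-white noise $W$, a continuous adapted $M(\mathbb R)$-valued process $X$, and an orthogonal martingale measure $Z$. The latter is orthogonal to $W$ and has covariation measure $\sigma(x)X_s(dx)ds$.

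Let $\mathcal G_r=\mathcal F_r\vee\sigma(W)$. Li, Wang and Xiong [15, Theorem 5.1], building on Xiong [19] and Crisan [4], proved the representation
$$\mathbf E\big[e^{-\langle\phi,X_t\rangle}\,\big|\,\mathcal G_r\big]=\exp\Big\{-\langle\psi_{r,t},X_r\rangle-\int_r^t\langle\psi_{s,t},m\rangle ds\Big\},\tag{1.2}$$
where $\psi$ solves the backward equation
$$\psi_{r,t}=\phi+\int_r^t\big[A\psi_{s,t}-\tfrac12\sigma\psi_{s,t}^2\big]ds+\int_r^t\!\!\int h(y-\cdot)\psi_{s,t}'\cdot W(ds,dy).\tag{1.3}$$
From this they deduced uniqueness in law and the Feller property. They assumed $c,h,b,\sigma\in C_b^2$, $h'\in L^2$ and $\sigma>0$.

Other uniqueness results for this model also use regularity. In [6], $c$ is Lipschitz and $\rho\in C^2$. He [9] allows general branching, with $c,\rho\in C^2$ and $|c|$ bounded away from zero. For linear and mean-field equations with regular coefficients, see Coghi and Gess [3].

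Rough noise has been studied without branching, in the theory of stochastic flows; see Le Jan and Raimond [13, 14]. There the decisive quantity is
$$I=\int_0^1\frac{dz}{\gamma(z)}.$$
For $c\equiv0$ and $\rho$ twice continuously differentiable off the origin, Warren and Watanabe [18, Theorem 1.1] showed that the associated Harris flow is a function of its driving noise exactly when $I=\infty$.

The purpose of this paper is to determine exactly when (1.2) holds, with no regularity assumption on the coefficients. Equation (1.3) is then read in mild form, and $\phi\geq 0$ may be any bounded Borel function. Set
$$\eta(x,z)=\gamma(z)+\tfrac12\big[c(x)^2+c(x+z)^2\big].$$
When $I<\infty$, let $\mathcal T\subset L^2(\mathbb R)$ consist of the boundary values $w(\cdot,0+)$ of the functions $w\in H^1_{\rm loc}(\mathbb R\times(0,\infty))$ with
$$\int_0^\infty\!\!\int\big(w^2+w_x^2+\eta w_z^2\big)\,dx\,dz<\infty .$$
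Consider the following condition.

**(U)** *Either $I=\infty$, or $I<\infty$ and the only $q\in\mathcal T$ with $cq=0$ a.e. is $q=0$.*

We prove that (1.1) always has a solution satisfying (1.2), and that this solution is a Feller diffusion (Theorem 5.1). For $(\mu,m)\ne(0,0)$, *every solution satisfies (1.2) if and only if uniqueness in law holds, and this happens if and only if (U) holds* (Theorem 6.1). In particular, the conclusions of [15, Theorem 5.1] hold for every $c$ if $I=\infty$, and for every $h$ if $c\neq0$ a.e.

Between these cases the answer depends on the fine structure of the set $\{c=0\}$. Suppose that $c$ is Lipschitz and $\gamma(z)\asymp|z|^\alpha$ near zero, with $0<\alpha<1$. Then uniqueness fails exactly when $\{c=0\}$ carries a non-zero function of the Sobolev space $H^{(1-\alpha)/(2-\alpha)}$ (Theorem 6.2).

The proof reduces (1.2) to an equation for the second moment, and it borrows several ideas.

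- The random kernels of Section 2 are the statistical solutions of [13]. Testing against functionals of $W$ follows [4, 15], and the partially correlated noises of Lemma 4.3 follow [18].
- The passage from a planar non-divergence equation to a divergence equation is classical [8, Chapter 12]. Lemma 4.1 is a form of the Aleksandrov–Krylov estimate [12].
- The energy in Lemma 4.2 is modelled on non-commutative Dirichlet forms [5].
- That different regularizations may select different solutions is known for turbulent transport [7] and for weighted Sobolev spaces [20, 2].

Section 2 solves the log-Laplace equation. Section 3 constructs solutions of (1.1) and derives the second moment equation, which is analysed in Section 4. The representation is proved in Section 5. Section 6 contains the uniqueness criterion and its special cases.

## 2 Stochastic log-Laplace equations

In this section we construct the transition kernels of one individual given $W$, and use them to solve (1.3). Let $\mathcal F^W_{r,t}$ be generated by the noise on $[r,t]$, and let $\mathbf E^W$ denote conditional expectation given $W$. We write $\|\cdot\|$ for the supremum norm of a function and for the total variation of a measure.

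A continuous square-integrable martingale $M$ orthogonal to $W$ is also a $(\mathcal G_t)$-martingale. Indeed, if $F$ is bounded and $\sigma(W)$-measurable, then $\mathbf E[F|\mathcal F_t]$ is a constant plus a stochastic integral against $W$. Its product with $M_t$ is therefore a martingale. In particular, we may integrate bounded $(\mathcal G_t)$-predictable fields against $Z$.

Consider the linear equation
$$\langle\phi,V_t\rangle=\langle\phi,V_0\rangle+\int_0^t\langle A\phi,V_s\rangle ds+\int_0^t\!\!\int\langle h(y-\cdot)\phi',V_s\rangle W(ds,dy)+M_t(\phi),\tag{2.1}$$
where $\phi\in C_b^2$, and $M(\phi)$ is a martingale as above with $M_0(\phi)=0$.

**Lemma 2.1.** *Let $V$ be a progressive signed measure-valued process satisfying (2.1), with $V_0=0$ and $\mathbf E\|V_t\|^2\le Ce^{Ct}$. Then $\mathbf E^WV_t=0$.*

*Proof.* Take $\alpha_1,\alpha_2,\ldots\in L^2([0,\infty)\times\mathbb R)$ and define
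$$J^0=1,\qquad J^n_t=\int_0^tJ_s^{n-1}\int\alpha_n(s,y)W(ds,dy).$$
The variables $J^n_\infty$ are total in $L^2(\sigma(W))$. It is therefore enough to show that $\nu^n_t=\mathbf E[J^n_tV_t]$ vanishes for every $n$.

If $n=0$, or if $\nu^{n-1}=0$, Itô's formula gives $\langle\phi,\nu^n_t\rangle=\int_0^t\langle A\phi,\nu_s^n\rangle ds$. For large $\lambda$, the finite measure $g=a\int_0^\infty e^{-\lambda t}\nu^n_tdt$ then satisfies $g''=2(\lambda+b)g/a$. Hence $g$ is a function in $W^{2,1}(\mathbb R)$. Multiplying by $g$ and integrating gives $g=0$, so $\nu^n=0$. ∎

Let $\xi$ be the diffusion $d\xi=\sqrt{a(\xi)}\,dB$ started at $x$, and put $e_s=h(\cdot-\xi_s)/\sqrt{a(\xi_s)}$. This vector has norm at most one in $L^2(\mathbb R)$. With an independent white noise $W'$, the formula
$$dW=e_s\,dB+(1-e_s\otimes e_s)^{1/2}dW'$$
defines a white noise. By Itô's formula, $V_t=\exp\{-\int_0^tb(\xi_s)ds\}\delta_{\xi_t}$ satisfies (2.1). Set
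$$K_{0,t}(x,\cdot)=\mathbf E^WV_t .$$
This is an $\mathcal F^W_{0,t}$-measurable functional of the noise, with mass at most $e^{\|b\|t}$. It solves (2.1) with $V_0=\delta_x$ and $M=0$. The law of $(\xi,W)$ is measurable in $x$, so we can take a jointly measurable version.

Define $K_{r,t}$ by shifting the noise. Write $K^0$ for the probability kernel obtained when $b=0$, so that $K_{0,t}\le e^{\|b\|t}K^0_{0,t}$.

By the stochastic Fubini theorem, if $\nu$ is an $\mathcal F_s$-measurable signed measure with square-integrable variation, then $\nu K_{s,t}$ solves (2.1) from time $s$ with $M=0$. Likewise $\int_0^t\nu_sK_{s,t}ds$ solves it with $\int_0^t\langle\phi,\nu_s\rangle ds$ in place of $M_t(\phi)$. Lemma 2.1, applied from time $s$, now gives
$$K_{r,s}K_{s,t}(x,\cdot)=K_{r,t}(x,\cdot)\quad\text{a.s.},\qquad r\le s\le t.\tag{2.2}$$

Suppose two measurable fields depend only on the noise after time $s$ and agree a.s. at each $x$. By independence, they then have a.s. the same integral against any $\mathcal F_s$-measurable measure. We identify such fields.

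The mild form of (1.3) is
$$\psi_{r,t}(x)=K_{r,t}\phi(x)-\frac12\int_r^tK_{r,s}(\sigma\psi_{s,t}^2)(x)\,ds,\qquad 0\le r\le t.\tag{2.3}$$

**Theorem 2.1.** *For every bounded Borel $\phi\ge0$ and every $t\geq0$, equation (2.3) has a unique bounded measurable solution such that $\psi_{r,t}$ is $\mathcal F^W_{r,t}$-measurable. It satisfies $0\le\psi_{r,t}\le e^{\|b\|(t-r)}\|\phi\|$.*

*Proof.* Put $\theta=\|\sigma\|e^{\|b\|t}\|\phi\|$. The map
$$\psi\mapsto e^{-\theta(t-r)}K_{r,t}\phi+\int_r^te^{-\theta(s-r)}K_{r,s}\big(\theta\psi_{s,t}-\tfrac12\sigma\psi_{s,t}^2\big)ds$$
preserves the stated bounds and measurability. Its Picard iterates converge uniformly. By (2.2) and Fubini's theorem, the fixed point satisfies
$$\psi_{r,t}+\theta\int_r^tK_{r,s}\psi_{s,t}\,ds=K_{r,t}\phi+\int_r^tK_{r,s}\big(\theta\psi_{s,t}-\tfrac12\sigma\psi_{s,t}^2\big)ds,$$
which is (2.3). Iterating (2.3) bounds the difference of two bounded solutions by $C^{n+1}(t-r)^n/n!$ for every $n$. ∎

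From now on, $\psi$ in (1.2) is this solution. Under the hypotheses of [15] it agrees with the solution constructed there, as one sees from Theorem 5.1 by taking $m=0$ and $\mu=\delta_x$.

## 3 The stochastic equation and its second moments

We now construct solutions of (1.1) and compare them with a stochastic convolution. Taking $\phi=1$ in (1.1) and using the Burkholder and Gronwall inequalities gives
$$\mathbf E\sup_{s\le t}\langle1,X_s\rangle^k\le C_ke^{C_kt},\qquad k\ge1.\tag{3.1}$$
The constants depend only on $k$ and on bounds for $b,\sigma,\mu,m$.

**Lemma 3.1.** *Let $c_n,b_n,\sigma_n$ be uniformly bounded, with $(c_n^2,b_n,\sigma_n)\to(c^2,b,\sigma)$ a.e. Let $h_n\to h$ in $L^2$ and $\mu_n\to\mu$. If $(X^n,W^n)$ are corresponding solutions, then their laws are tight, and every limit point is a solution of (1.1).*

*Proof.* The drifts and quadratic variations in (1.1), together with (3.1), give tightness of $\langle\phi,X^n\rangle$ for $\phi\in C_b^2$.

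Take a smooth $0\le\phi\le1$ that vanishes near zero and equals one outside $[-1,1]$, and put $\phi_R=\phi(\cdot/R)$. The Gronwall and Doob inequalities give
$$\lim_{R\to\infty}\sup_n\mathbf E\sup_{s\le t}\langle\phi_R,X_s^n\rangle=0 .$$
Tightness of $X^n$ follows from Jakubowski's criterion [11], which requires compact containment and tightness of these one-dimensional projections.

For large $\lambda$, the measure $p^n=\int_0^\infty e^{-\lambda t}\mathbf EX_t^n\,dt$ satisfies
$$\tfrac12(a_np^n)''=(\lambda+b_n)p^n-\mu_n-m/\lambda .$$
The right side is bounded in variation, and $a_n\ge\rho(0)/2$ for large $n$. Thus the $p^n$ have uniformly bounded densities, and the same bound holds for any limit. Consequently, time integrals involving $a_n,b_n,\sigma_n$ pass to the limit. To see this, replace the coefficients by bounded continuous functions that are close to them in $L^1_{\rm loc}$, and use the density bound, the tail estimate and (3.1).

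Let $N_t(\phi)$ be the sum of the two stochastic integrals in (1.1), regarded as a functional of $X$. It follows that, in the joint filtration of a limit point, $W$ is a white noise and $N(\phi)$ is a martingale with
$$d\langle N(\phi)\rangle_t=\Big[\langle\sigma\phi^2,X_t\rangle+\iint\rho(x-y)\phi'(x)\phi'(y)X_t(dx)X_t(dy)\Big]dt,$$
$$d\langle N(\phi),W(f)\rangle_t=\int f(y)\langle h(y-\cdot)\phi',X_t\rangle dy\,dt,\qquad f\in L^2 .$$
Subtracting the $W$-integral from $N(\phi)$ gives the required $Z$. ∎

**Theorem 3.1.** *Equation (1.1) has a solution.*

*Proof.* By [15, Theorem 3.1], a solution exists when $c,b,\sigma\in C_b^2$, $\sigma>0$ and $h\in C_c^\infty$. Approximate the data by such functions and apply Lemma 3.1. ∎

For any solution, put $p_t=\mathbf EX_t$ and $P_t=\mathbf E[X_t\otimes X_t]$. Define also
$$\bar X_t=\mu K_{0,t}+\int_0^tmK_{s,t}\,ds,\qquad Y_t(\phi)=\langle\phi,\bar X_t\rangle+\int_0^t\!\!\int K_{s,t}\phi(x)Z(ds,dx),$$
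$$\bar P_t=\mathbf E[\bar X_t\otimes\bar X_t]+\int_0^tds\int\sigma(x)\,\mathbf E\big[K_{s,t}(x,\cdot)^{\otimes2}\big]p_s(dx).$$

**Lemma 3.2.** *For every bounded Borel $\phi$,*
$$\mathbf E\big[(\langle\phi,X_t\rangle-Y_t(\phi))^2\big]=\langle\phi\otimes\phi,P_t-\bar P_t\rangle .$$

*Proof.* Lemma 2.1 applied to $X-\bar X$ gives $\mathbf E^WX_t=\bar X_t$.

Let $g_s(x)$ be bounded and deterministic, and put $N_t=\int_0^t\!\int g_s(x)Z(ds,dx)$. By Itô's formula,
$$V_t=N_tX_t-\int_0^t(\sigma g_sX_s+N_sm)K_{s,t}\,ds$$
satisfies the hypotheses of Lemma 2.1. Since $\mathbf E^WN_s=0$, we obtain
$$\mathbf E^W[N_t\langle\phi,X_t\rangle]=\int_0^t\langle\sigma g_sK_{s,t}\phi,\bar X_s\rangle ds .$$
A monotone class argument extends this to bounded $g$ depending measurably on $W$. Taking $g_s=K_{s,t}\phi$ gives
$$\mathbf E[\langle\phi,X_t\rangle Y_t(\phi)]=\mathbf E\langle\phi,\bar X_t\rangle^2+\mathbf E\int_0^t\langle\sigma(K_{s,t}\phi)^2,\bar X_s\rangle ds=\mathbf E\,Y_t(\phi)^2 .$$
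Because $\bar X_s$ and $K_{s,t}$ are independent, this common value is $\langle\phi\otimes\phi,\bar P_t\rangle$. ∎

The generator of two individuals is
$$LF=\tfrac12a(x)F_{xx}+\rho(x-y)F_{xy}+\tfrac12a(y)F_{yy}.$$
Let $\tilde b(x,y)=b(x)+b(y)$. By Itô's formula, both $P_t$ and $\bar P_t$ start from $\mu\otimes\mu$ and satisfy
$$\frac d{dt}\langle F,P_t\rangle=\langle LF-\tilde bF,P_t\rangle+\langle F,m\otimes p_t+p_t\otimes m\rangle+\int\sigma(x)F(x,x)p_t(dx).$$
This holds first for product functions, and then by approximation for all $F\in C_b^2(\mathbb R^2)$.

Put $b_0=2\|b\|+1$. For large $\lambda$, let $P=\int_0^\infty e^{-(\lambda-b_0)t}P_t\,dt$, and define $\bar P$ similarly. Both satisfy
$$\langle\lambda F-LF,P\rangle=\langle F,\nu_0+(b_0-\tilde b)P\rangle\tag{3.2}$$
with the same finite measure $\nu_0\ge0$. Note that $1\le b_0-\tilde b\le2b_0$. By (3.1), the measures $P$ converge weakly along the convergent subsequences of Lemma 3.1.

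We call $X$ *diffuse* if, for almost every $t$, the measure $X_t$ a.s. has no atoms. Equivalently, $P$ does not charge the diagonal.

## 4 Two-particle resolvent equations

This section studies the finite measures $P\ge0$ on $\mathbb R^2$ satisfying
$$\langle\lambda F-LF,P\rangle=\langle F,\nu\rangle,\qquad F\in C_b^2(\mathbb R^2),\tag{4.1}$$
for a given finite measure $\nu\ge0$. By Itô's formula, one solution is
$$R_\lambda\nu=\int_0^\infty e^{-\lambda t}dt\int\mathbf E\big[K^0_{0,t}(x,\cdot)\otimes K^0_{0,t}(y,\cdot)\big]\nu(dx,dy).$$
Call a solution *regular* if $I=\infty$, or if it does not charge the diagonal.

The function $\rho$ is even and continuous, and it vanishes at infinity. Since $|h|$ cannot be periodic, $|\rho(z)|<\rho(0)$ for $z\ne0$. Hence $\gamma>0$ off the origin, and $\rho_*:=\inf(\rho(0)+\rho)$ lies in $(0,\rho(0)]$. We write $\rho(z)=\int e^{i\theta z}\Pi(d\theta)$, where $\Pi$ is a finite symmetric measure.

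We use the coordinates $x$ and $z=y-x$. With $a=a(x)$ and $\beta=a(x)-\rho(z)$, the generator becomes
$$LF=\tfrac12aF_{xx}-\beta F_{xz}+\eta F_{zz}.$$
Since $2a\eta-\beta^2=a(x)a(x+z)-\rho(z)^2\ge\rho_*\eta$, there is $\vartheta<1$ such that
$$\beta^2\le2\vartheta^2a\eta.\tag{4.2}$$

Let $\omega(z)=1/\cosh z$. Let $\mathcal V$ be the Hilbert space of functions that are locally $H^1$ on $\{z\ne0\}$ and satisfy
$$\|w\|_{\mathcal V}^2=\iint_{z\ne0}(w^2+w_x^2+\eta w_z^2)\,\omega\,dx\,dz<\infty .$$
Let $\mathcal H$ be the closure of $C_c^\infty(\mathbb R^2)$ in $\mathcal V$. It contains $H^1(\mathbb R^2)$. Smooth cutoffs show that compactly supported functions are dense in $\mathcal V$.

If $I<\infty$, the Cauchy–Schwarz inequality in $z$ shows that the limits $w(\cdot,0\pm)$ exist in $L^2(\mathbb R)$ and depend continuously on $w\in\mathcal V$. We then write $[w]=w(\cdot,0+)-w(\cdot,0-)$.

On $\mathcal V$ define
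$$\mathcal B(v,w)=\iint_{z\neq0}\Big[\frac\lambda avw+\frac12v_xw_x+(\eta w_z-\beta w_x)\frac{v_z}a\Big]\omega+\iint_{z\neq0}\frac\eta av_zw\,\omega' .$$
By (4.2) and $|\omega'|\le\omega$, this form is bounded, and it is coercive for $\lambda\ge\lambda_0$. Here $\lambda_0$ depends only on an upper bound for $a$ and a lower bound for $\rho_*$. We assume $\lambda\ge\lambda_0$. Below, $C$ depends only on these two bounds, on $\lambda$, and on a bound for $\|\nu\|$.

For $w\in\mathcal V$, put
$$F_w(x,z)=\int_z^\infty\omega(z')w(x,z')\,dz' .$$
Since $H^1(\mathbb R)\subset C_b(\mathbb R)$, the function $F_w$ is continuous, and $\|F_w\|\le C\|w\|_{\mathcal V}$.

**Lemma 4.1.** *Let $P$ solve (4.1). Its $x$- and $y$-marginals have densities bounded by $C$, and the measure $\sqrt\eta P$ is absolutely continuous. The function*
$$v(x,z)=a(x)\,P(dx\times(-\infty,z])/dx$$
*belongs to $\mathcal V$. It satisfies $\|v\|_{\mathcal V}\le C$ and*
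$$\mathcal B(v,w)=\langle F_w,\nu\rangle,\qquad w\in\mathcal H.\tag{4.3}$$
*The restriction of $P$ to the diagonal is $q(x)dx$ with $cq=0$ a.e. If $I<\infty$, then $[v]=aq$.*

*Proof.* We have $\|P\|=\|\nu\|/\lambda$. For either marginal $p$, equation (4.1) shows that $(ap)''$ is a measure of variation at most $4\|\nu\|$. This gives the bounded densities. Thus $0\le v\le ap\in L^1\cap L^\infty$, where $p$ is the density of the $x$-marginal. Also $\partial_zv=aP$ in the sense of distributions.

Let $f$ be smooth, with all derivatives of order $O(\omega)$. Taking $F=\int_z^\infty f\,dz'$ in (4.1) gives
$$\iint\Big(\frac\lambda avf-\frac12vf_{xx}\Big)+\langle\eta f_z-\beta f_x,P\rangle=\langle F,\nu\rangle.\tag{4.4}$$
Let $j\ge0$ be an even, compactly supported mollifier on $\mathbb R^2$. Put
$$u=j*v,\qquad M_1=j*(aP)=u_z,\qquad M_2=j*(\beta P),\qquad M_3=j*(\eta P).$$
By (4.2) and the Cauchy–Schwarz inequality,
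$$M_2^2\le2\vartheta^2M_1M_3,\qquad M_1M_3\ge\big(j*(\sqrt{a\eta}P)\big)^2 .$$
Take $f=j*(\omega u)$ in (4.4), and discard the non-negative term containing $\lambda$. We get
$$\iint\big(\tfrac12u_x^2-M_2u_x+M_1M_3\big)\omega\le\|v\|\Big(\|\nu\|\int\omega+\|\eta\|\,\|P\|\Big)\le C .$$
The left side is at least $(1-\vartheta)\iint(\frac12u_x^2+M_1M_3)\omega$. Letting $j$ shrink to a point mass, we see that the distributions $\partial_xv$ and $\sqrt\eta P$ on $\mathbb R^2$ are functions, with norms at most $C$ in $L^2(\omega\,dx\,dz)$.

Hence $v\in\mathcal V$. Since $\eta(x,0)=c(x)^2$, the assertions about the diagonal follow. By (4.2), neither $\eta P$ nor $\beta P$ charges the diagonal. Thus (4.4) with $f=\omega w$ gives (4.3) for $w\in C_c^\infty$, and hence for $w\in\mathcal H$. ∎

To use (4.3) we need to know that $v\in\mathcal H$. Mollifying in $y$ respects the weight $c(x)^2$ but not $c(y)^2$, and mollifying in $x$ has the opposite defect. We therefore regard $\partial_yv$ as an operator and place the mollifier between two factors.

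**Lemma 4.2.** *If $P$ is regular, then $v\in\mathcal H$.*

*Proof.* It suffices to treat $u=\zeta v$ with $\zeta\in C_c^\infty(\mathbb R^2)$. In this proof we use the coordinates $(x,y)$, so $u$ and $(\partial_x+\partial_y)u$ belong to $L^2$. For operators on complex $L^2(\mathbb R)$, we write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

The distribution $T=\partial_yu=\zeta aP+\zeta_yv$ is a compactly supported measure. Both marginals of $|T|$ have bounded densities, so $T$ is the kernel of a bounded operator. Moreover $\sqrt\eta T\in L^2$, and $T$ does not charge the diagonal if $I<\infty$.

*Step 1. An energy for operators.* Let $D=-i\,d/dx$ and $\Lambda=(1+D^2)^{-1/2}$. Let $U_\theta$ be multiplication by $e^{i\theta x}$, and let $\tilde U_t=\exp(it\operatorname{arsinh}D)$. Let $G$ be the standard Gaussian law. For a bounded operator $S$, put $\mathcal E=\mathcal E_1+\mathcal E_2$, where
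$$\mathcal E_1(S)=\|cS\|_2^2+\|Sc\|_2^2+\int\|[U_\theta,S]\|_2^2\,\Pi(d\theta),$$
$$\mathcal E_2(S)=\|\Lambda S\|_2^2+\|S\Lambda\|_2^2+\int\|[\tilde U_t,S]\|_2^2\,G(dt).$$
Then $\mathcal E(S^*)=\mathcal E(S)$. If $S$ has a measure kernel with $\sqrt\eta S\in L^2$, then $\mathcal E_1(S)=2\iint\eta|S|^2$. In terms of the Fourier kernel $\hat S(\xi,\xi')$, we have $\mathcal E_2(S)=\iint\mathsf m|\hat S|^2$, where
$$\mathsf m=\frac1{1+\xi^2}+\frac1{1+\xi'^2}+2\Big(1-e^{-(\operatorname{arsinh}\xi-\operatorname{arsinh}\xi')^2/2}\Big).$$
Let $\Omega=\{|\xi'|>1,\ |\xi-\xi'|<|\xi'|/2\}$. The derivative of $\operatorname{arsinh}$ is $(1+\xi^2)^{-1/2}$, so
$$\mathsf m\asymp\frac{1+(\xi-\xi')^2}{\xi'^2}\ \text{ on }\Omega;\qquad \mathsf m\asymp1\ \text{ and }\ \xi'^2\le C\big(1+(\xi-\xi')^2\big)\ \text{ off }\Omega.\tag{4.5}$$
Since $\hat T=-i\xi'\hat u$ and $\iint(1+(\xi-\xi')^2)|\hat u|^2<\infty$, we have $\mathcal E(T)<\infty$.

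Let $\mathcal K$ be the space of bounded operators that are $\mathcal E$-limits of Hilbert–Schmidt operators. We shall use two facts.

(a) If $S_n\in\mathcal K$ are bounded in both $\|\cdot\|$ and $\mathcal E$, and $S_n\to S$ in the weak operator topology, then $S\in\mathcal K$. Indeed, $\mathcal E(S)$ is the squared norm of the vector $(cS,Sc,[U_\cdot,S],\Lambda S,S\Lambda,[\tilde U_\cdot,S])$ in a Hilbert space. Testing against rank-one operators shows that these vectors converge weakly, and closed subspaces are weakly closed.

(b) If $S$ is self-adjoint and $f\in C^1$ with $f(0)=0$, then $\mathcal E(f(S))\le\|f'\|^2\mathcal E(S)$. For the non-commutator terms, write $f(t)=t\cdot(f(t)/t)$. For the others, use the Birman–Solomyak inequality [1], which states that $\|[U,f(S)]\|_2\le\|f'\|\,\|[U,S]\|_2$ for bounded $U$.

*Step 2. We show that $T\in\mathcal K$.* The operators $(T+T^*)/2$ and $(T-T^*)/2i$ have all the kernel properties listed above, and they have finite energy. We may thus assume in this step that $T$ is self-adjoint. Write $T(dx,dy)=T(dx,y)dy$. The function $p(y)=|T|(\mathbb R,y)$ lies in $L^2$.

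For small $\tau>0$, let $E=\{z:\gamma(z)\le\tau\}$. These sets shrink to $\{0\}$ as $\tau\to0$. Put
$$k=\frac{1_E}{N(\gamma+\varepsilon)},\qquad N=\int_E\frac{dz}{\gamma+\varepsilon}.$$
Choose $\varepsilon>0$ so that $N\ge1$ if $I=\infty$, and so that $N\ge\frac12\int_E\gamma^{-1}$ if $I<\infty$. Then $k$ is a bounded probability density, and
$$\|\sqrt\gamma k\|_{L^2}^2\le1/N,\qquad\|\sqrt\gamma k\|_{L^1}\le\sqrt\tau .$$
We claim that
$$\Gamma:=\int\big\|(\sqrt\gamma k)*|T|(\cdot,y)\big\|_{L^2}^2\,dy$$
is bounded as $\tau\to0$. If $I=\infty$, then $\Gamma\le N^{-1}\int p^2\le\int p^2$.

If $I<\infty$, then $T$ is a function. Split it according to whether $x-y$ lies in $E$. By the Young and Cauchy–Schwarz inequalities, the part on $E$ gives at most
$$N^{-1}\int_E\gamma^{-1}\iint\gamma|T|^2\le2\iint\gamma|T|^2 .$$
The other part gives at most $\tau\iint_{\gamma>\tau}|T|^2\le\iint\gamma|T|^2$. This proves the claim.

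Write $k$ also for convolution by $k$. This operator is a contraction, commutes with $\tilde U_t$, and tends strongly to the identity as $\tau\to0$. The operator $kT$ is Hilbert–Schmidt, since $k$ and $p$ lie in $L^2$. Minkowski's inequality and the identity $\int|e^{i\theta z}-1|^2\Pi(d\theta)=2\gamma(z)$ give
$$\int\|[U_\theta,k]T\|_2^2\,\Pi(d\theta)\le2\Gamma .$$

Let $g_n(t)=nt^2/(1+nt^2)$ and $S=g_n(T)$. Then $\|S\|\le1$, and $\mathcal E(S)<\infty$ by (b). The Leibniz rule for commutators yields
$$\mathcal E(SkT)\le3\big(\|T\|^2\mathcal E(S)+\mathcal E(T)+2\Gamma\big).$$
Letting $\tau\to0$ and using (a), we get $g_n(T)T\in\mathcal K$. The functions $tg_n(t)$ have derivatives bounded by $2$ and converge uniformly to $t$. Hence (a) and (b) give $T\in\mathcal K$.

*Step 3. Return to $u$.* Choose Hilbert–Schmidt operators $T_n$ with $\mathcal E(T-T_n)\to0$. Define $u_n$ by
$$\hat u_n=\hat T_n/(-i\xi')\ \text{ on }\Omega,\qquad\hat u_n=\hat u\ \text{ off }\Omega .$$
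By (4.5), $u_n\in H^1(\mathbb R^2)$ and
$$\iint\big(1+(\xi-\xi')^2\big)|\hat u-\hat u_n|^2\le C\mathcal E_2(T-T_n).$$
Moreover, $\partial_y(u-u_n)=T-T_n-T_n'$, where $\hat T_n'=(\hat T-\hat T_n)1_{\Omega^c}$. By (4.5), $\|T'_n\|_2^2\le C\mathcal E_2(T-T_n)$. Thus
$$\iint_{x\neq y}\eta|\partial_y(u-u_n)|^2\le C\mathcal E(T-T_n).$$
The real parts of $u_n$ therefore converge to $u$ in $\mathcal V$. ∎

For $0<\kappa<1$, we shall use the coefficients
$$h_\kappa=\kappa h,\qquad c_\kappa^2=c^2+(1-\kappa^2)\rho(0).\tag{4.6}$$
They leave $a$ unchanged and replace $\gamma$ by $\kappa^2\gamma$. Since $c_\kappa$ never vanishes, Lemma 4.1 shows that no solution of the corresponding equation (4.1) charges the diagonal.

**Lemma 4.3.** *Suppose that $I<\infty$.*

*(i) Let $P^n$ solve (4.1) with bounded sources and with coefficients either $(c,h)$ or (4.6), where $\kappa\to1$. If no $P^n$ charges the diagonal, then no weak limit does.*

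*(ii) For each $x$ and almost every $t$, the measures $K^0_{0,t}(x,\cdot)$ and $K_{0,t}(x,\cdot)$ a.s. have no atoms.*

*Proof.* By Lemma 4.1 and the Cauchy–Schwarz inequality, for $\varepsilon<1$,
$$P^n(|x|<r,\ |z|<\varepsilon)\le C\Big(r\int_0^\varepsilon\gamma^{-1}dz\Big)^{1/2}.$$
This bound on open sets passes to weak limits, which proves (i).

For (ii), write $W=\kappa W'+\sqrt{1-\kappa^2}\,W''$ with independent white noises $W'$ and $W''$. By Lemma 2.1, $\mathbf E[K^0_{0,t}(x,\cdot)|W']$ is the kernel $K^0$ associated with (4.6) and $W'$. This conditioning multiplies the norm of the $n$th Wiener chaos by $\kappa^n$. Hence the second moments of these kernels converge to those of $K^0_{0,t}(x,\cdot)$ as $\kappa\to1$.

By (i), $R_\lambda\delta_{(x,x)}$ does not charge the diagonal. This proves the assertion for $K^0$, and the one for $K$ follows by domination. ∎

**Theorem 4.1.** *For $\lambda\ge\lambda_0$, the measure $R_\lambda\nu$ is the unique regular solution of (4.1).*

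*Proof.* It is regular by Lemma 4.3(ii). If $v$ and $v'$ correspond to two regular solutions, then $v-v'\in\mathcal H$ by Lemma 4.2. By (4.3), $\mathcal B(v-v',v-v')=0$. Coercivity gives $v=v'$, and $v$ determines $P$. ∎

## 5 Conditional log-Laplace functionals

We can now identify the solutions for which the representation is valid. We say that a solution *satisfies (1.2)* if that formula holds a.s. for all $t\ge r\ge0$ and all bounded Borel $\phi\ge0$.

**Theorem 5.1.** *If $I=\infty$, every solution of (1.1) satisfies (1.2). If $I<\infty$, a solution satisfies (1.2) if and only if it is diffuse.*

*In both cases, for every $\mu$ there is a solution satisfying (1.2), and its law is unique. These solutions form a diffusion process in $M(\mathbb R)$ with Feller transition semigroup given by*
$$\int e^{-\langle\phi,\nu\rangle}Q_t(\mu,d\nu)=\mathbf E\exp\Big\{-\langle\psi_{0,t},\mu\rangle-\int_0^t\langle\psi_{s,t},m\rangle ds\Big\}.\tag{5.1}$$

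The proof rests on the following convolution formula.

**Lemma 5.1.** *Suppose that $I=\infty$ or that $X$ is diffuse. For every bounded measurable $f(x)=f(x,W)$ and every $t\ge0$, almost surely,*
$$\langle f,X_t\rangle=\langle K_{0,t}f,\mu\rangle+\int_0^t\langle K_{s,t}f,m\rangle ds+\int_0^t\!\!\int K_{s,t}f(x)Z(ds,dx).\tag{5.2}$$

*Proof.* The measure $P$ in (3.2) is regular by assumption. So is $\bar P$, by Lemma 4.3(ii), because a mixture of non-atomic measures is non-atomic. Theorem 4.1 gives
$$P-\bar P=R_\lambda\big((b_0-\tilde b)(P-\bar P)\big).$$
Hence $\|P-\bar P\|\le2b_0\lambda^{-1}\|P-\bar P\|$, so $P=\bar P$ for all large $\lambda$. By weak continuity in $t$, we have $P_t=\bar P_t$ for every $t$.

Lemma 3.2 now gives (5.2) for deterministic $f$. Since $W$ is $\mathcal G_0$-measurable, the general case follows by a monotone class argument. ∎

*Proof of Theorem 5.1.* Suppose that $I=\infty$ or that $X$ is diffuse. Fix $t$ and write $\psi_s=\psi_{s,t}$. By (2.2) and (2.3),
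$$\psi_s=K_{s,u}\psi_u-\frac12\int_s^uK_{s,r}(\sigma\psi_r^2)\,dr,\qquad s\le u\le t .$$
Apply (5.2) at time $u$ with $f=\psi_u$, and at each time $r\le u$ with $f=\sigma\psi_r^2$. The stochastic Fubini theorem in the filtration $(\mathcal G_t)$ gives
$$\langle\psi_u,X_u\rangle-\frac12\int_0^u\langle\sigma\psi_r^2,X_r\rangle dr=\langle\psi_0,\mu\rangle+\int_0^u\langle\psi_s,m\rangle ds+N_u,$$
where $N_u=\int_0^u\!\int\psi_s(x)Z(ds,dx)$. Therefore
$$\exp\Big\{-\langle\psi_u,X_u\rangle-\int_u^t\langle\psi_s,m\rangle ds\Big\}=\exp\Big\{-\langle\psi_0,\mu\rangle-\int_0^t\langle\psi_s,m\rangle ds\Big\}\,e^{-N_u-\langle N\rangle_u/2}.$$
The right side is a continuous $(\mathcal G_u)$-local martingale. The left side is at most one, so it is a martingale. Comparing its values at $u=r$ and $u=t$ gives (1.2).

Existence for $I=\infty$ now follows from Theorem 3.1. If $I<\infty$, take solutions with the coefficients (4.6). They are diffuse. By Lemmas 3.1 and 4.3(i), any limit point as $\kappa\to1$ is a diffuse solution of (1.1).

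The field $(\psi_{s,t})_{r\le s\le t}$ is independent of $\mathcal F_r$, and its law is invariant under time shifts. Thus (1.2) implies the Markov property and (5.1), and it determines the law of $X$. In particular, when $I<\infty$, any solution satisfying (1.2) has the law of the diffuse solution just constructed.

Finally, let $\mu_n\to\mu$ and take corresponding solutions satisfying (1.2). By Lemmas 3.1 and 4.3(i), they are tight and every limit point satisfies (1.2). So $\mu\mapsto Q_t(\mu,\cdot)$ is weakly continuous. With path continuity, this also gives the strong Markov property. ∎

## 6 Uniqueness and some special cases

It remains to decide whether (1.1) has other solutions.

**Theorem 6.1.** *Suppose that $(\mu,m)\ne(0,0)$. The following statements are equivalent:*

*(i) every solution of (1.1) satisfies (1.2);*

*(ii) all solutions $X$ of (1.1) have the same law;*

*(iii) condition (U) holds.*

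*If they fail, then (1.1) has both a diffuse solution and a solution that is not diffuse.*

When $I<\infty$, introduce the closed subspaces
$$\mathcal V_0=\{w\in\mathcal V:[w]=0\}\ \subset\ \mathcal V_c=\{w\in\mathcal V:c[w]=0\}.$$
The reflection $w^*(x,z)=w(x+z,-z)$ is bounded on $\mathcal V$, because $\eta(x+z,-z)=\eta(x,z)$. It exchanges the two boundary values. After a cutoff in $z$, it follows that every jump $[w]$ belongs to $\mathcal T$. Conversely, extension by zero realizes each element of $\mathcal T$ as a jump. Thus, for $I<\infty$, condition (U) says that $\mathcal V_c=\mathcal V_0$.

Let $h_n$ be obtained by restricting the Fourier transform of $h$ to $[-n,n]$, and keep $c$ fixed. A subscript $n$ marks the objects associated with $(c,h_n)$. Then $h_n\to h$ in $L^2$, and
$$\gamma_n\le\gamma,\qquad\gamma_n(z)\le\rho(0)n^2z^2 .$$
In particular, $I_n=\infty$ and $\mathcal V\subset\mathcal V_n$. The constants of Section 4 are uniform for large $n$.

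**Lemma 6.1.** *If $I<\infty$, then $\mathcal V_c\subset\mathcal H_n$.*

*Proof.* Let $w\in\mathcal V_c$, which we may take to have compact support. In this proof, $\|\cdot\|_2$ is the norm of $L^2(\mathbb R)$. The function
$$e(\varepsilon)=\|w_x(\cdot,\varepsilon)\|_2^2+\|w_x(\cdot,-\varepsilon)\|_2^2$$
is integrable, so $\varepsilon e(\varepsilon)\to0$ along some sequence $\varepsilon\to0$.

Let $w^\varepsilon$ equal $w$ outside the strip $|z|<\varepsilon$, and let it interpolate linearly in $z$ across the strip. Then $w^\varepsilon\in H^1(\mathbb R^2)$. It suffices to show that its $\mathcal V_n$-energy in the strip tends to zero.

In the strip, $w^\varepsilon_z=d/2\varepsilon$, where $d=w(\cdot,\varepsilon)-w(\cdot,-\varepsilon)$ is bounded in $L^2$. The terms $(w^\varepsilon)^2$, $(w_x^\varepsilon)^2$ and $\gamma_n(w_z^\varepsilon)^2$ contribute $O(\varepsilon+\varepsilon e(\varepsilon))$.

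Since $c[w]=0$, the term with weight $c(x)^2$ is controlled by
$$\frac{\|cd\|_2^2}{2\varepsilon}\le\iint_{0<|z|<\varepsilon}c(x)^2w_z^2\longrightarrow0 .$$
Put $\tilde d(y)=w(y-\varepsilon,\varepsilon)-w(y+\varepsilon,-\varepsilon)$. The same estimate for $w^*$ gives $\|c\tilde d\|_2^2/\varepsilon\to0$. For $|z|\le\varepsilon$ we have $\|d(\cdot-z)-\tilde d\|_2^2\le8\varepsilon^2e(\varepsilon)$. Therefore
$$\iint_{|z|<\varepsilon}c(x+z)^2(w^\varepsilon_z)^2\le\frac{\|c\tilde d\|_2^2}\varepsilon+8\|c\|^2\varepsilon e(\varepsilon)\longrightarrow0 .\qquad∎$$

**Lemma 6.2.** *A non-zero symmetric solution $P$ of (4.1) that does not charge the diagonal has full support.*

*Proof.* Let $B$ be an open disc with centre $\zeta_0$ and radius $r$, whose closure avoids the diagonal. Suppose that $P$ vanishes on a smaller concentric disc $B'$. Put $F(\zeta)=(r^2-|\zeta-\zeta_0|^2)_+^k$.

The operator $L$ is uniformly elliptic on $B$, so $\lambda F-LF<0$ on $B\setminus B'$ when $k$ is large. Since $\langle\lambda F-LF,P\rangle\ge0$, we get $P(B)=0$.

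By chaining discs, if $P$ vanishes on some disc in one of the two open half-planes, then it vanishes on that half-plane. Symmetry would then give $P=0$. ∎

*Proof of Theorem 6.1.* Assume (U). If $I=\infty$, Theorem 5.1 gives (i). If $I<\infty$, Lemma 4.1 applied to (3.2) gives $v\in\mathcal V_c=\mathcal V_0$. So every solution is diffuse, and (i) holds again. By Theorem 5.1, (i) implies (ii).

Now suppose that (U) fails, so that $I<\infty$ and $\mathcal V_0\ne\mathcal V_c$. A diffuse solution exists by Theorem 5.1, and we must construct one that is not diffuse. Let $X^n$ be solutions with $h_n$ in place of $h$. By Lemma 3.1, a subsequence converges in law to a solution $X$. Fix a large $\lambda$, and let $P^n\to P$ be the measures in (3.2).

Suppose that $X$ is diffuse. Since $(\mu,m)\neq(0,0)$, we have $P\neq0$. By Lemma 6.2, $P$ has full support.

Choose $w_1\in\mathcal V_c\setminus\mathcal V_0$. The Lax–Milgram theorem gives $w_0\in\mathcal V_0$ such that $w=w_1-w_0$ satisfies
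$$w\in\mathcal V_c,\qquad w\ne0,\qquad\mathcal B(u,w)=0\ \text{ for all }u\in\mathcal V_0.\tag{6.1}$$

Let $g$ be continuous on $\mathbb R^2$ with $0\le g\le1$, and put $\tilde P^n=R_{\lambda,n}(gP^n)$. The source in (3.2) dominates $P^n$, and $I_n=\infty$. Hence Theorem 4.1 gives $\tilde P^n\le P^n$. Along a further subsequence, $\tilde P^n\to\tilde P\le P$. In particular, $\tilde P$ does not charge the diagonal.

Let $v^n$ and $v$ be the functions attached to $\tilde P^n$ and $\tilde P$ as in Lemma 4.1. By Lemmas 4.1 and 6.1,
$$\|v^n\|_{\mathcal V_n}\le C,\qquad\mathcal B_n(v^n,w)=\langle F_wg,P^n\rangle.\tag{6.2}$$
The $x$-marginals of $\tilde P^n$ have uniformly bounded densities, and $a_n\to a$ uniformly. Thus $a_n\tilde P^n\to a\tilde P$ weakly, and $v^n\to v$ in the sense of distributions.

Also $\eta_n\to\eta$ uniformly, and $\eta$ is locally bounded below off the diagonal. Consequently $v\in\mathcal V$, and
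$$\big(v^n,\ v_x^n,\ \sqrt{\eta_n}\,v_z^n\big)\longrightarrow\big(v,\ v_x,\ \sqrt\eta\,v_z\big)\quad\text{weakly in }L^2(\{z\neq0\},\omega\,dx\,dz).$$
The factors multiplying these three functions in $\mathcal B_n(v^n,w)$ converge strongly. This follows from dominated convergence, using $\eta_n\le\eta$ and (4.2). Passing to the limit in (6.2) gives
$$\mathcal B(v,w)=\langle F_wg,P\rangle .$$

Since $\partial_zv=a\tilde P$ does not charge the diagonal, $v\in\mathcal V_0$. By (6.1), $\langle F_wg,P\rangle=0$ for every $g$ as above. The function $F_w$ is continuous and $P$ has full support, so $F_w=0$. Hence $w=0$, which contradicts (6.1). Thus $X$ is not diffuse, and (ii) fails. ∎

The criterion does not involve $b$, $\sigma$, $m$ or $\mu$. In the rest of the section we assume $(\mu,m)\ne(0,0)$.

**Corollary 6.1.** *If $I=\infty$, or if $c\ne0$ a.e., then (1.1) is well posed in law and every solution satisfies (1.2). If $I<\infty$ and $c$ vanishes a.e. on an interval, both conclusions fail. Thus, for a given $h$, they hold for all $c$ if and only if $I=\infty$.*

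*Proof.* The first assertion is immediate from (U). For the second, note that $C_c^\infty(\mathbb R)\subset\mathcal T$, and take $q\ne0$ supported in the interval. ∎

For example, $\gamma(z)=O(|z|)$ whenever $h$ belongs to $H^{1/2}(\mathbb R)$ or has bounded variation. So $I=\infty$ for these kernels, which include all non-zero kernels allowed in [15] as well as $h=1_{[0,1]}$. Rougher examples are given by $|\hat h(\theta)|^2=(1+\theta^2)^{-(1+\alpha)/2}$ with $0<\alpha<1$, for which $\gamma(z)\asymp|z|^\alpha$ near zero.

**Theorem 6.2.** *Suppose that $c$ is Lipschitz and that $\gamma(z)\asymp|z|^\alpha$ near zero, where $0<\alpha<1$. Put $s=(1-\alpha)/(2-\alpha)$. Then uniqueness in law fails for (1.1) if and only if some non-zero $q\in H^s(\mathbb R)$ vanishes a.e. on $\{c\ne0\}$.*

*Proof.* Let $q=w(\cdot,0+)\in\mathcal T$. Taking Fourier transforms in $x$, we have for $0<r\le1$,
$$|\hat q(\xi)|^2\le\frac2r\int_0^r|\hat w|^2dz+Cr^{1-\alpha}\int_0^rz^\alpha|\hat w_z|^2dz .$$
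Choose $r=(1+\xi^2)^{-1/(2-\alpha)}$, multiply by $r^{\alpha-1}=(1+\xi^2)^s$, and integrate in $\xi$. This gives $q\in H^s$.

Conversely, let $q\in H^s$ vanish a.e. on $\{c\ne0\}$. Let $j$ be a mollifier supported in $[-1,1]$, and put $j_r=r^{-1}j(\cdot/r)$. Let $\chi$ be smooth, equal to one near zero, and zero on $[1,\infty)$. Define
$$w(x,z)=\chi(z)\,(j_{r(z)}*q)(x),\qquad r(z)=z^{1-\alpha/2}.$$
On the support of $w$, both $x$ and $x+z$ are within $2r(z)$ of $\{c=0\}$. Hence $\eta\le Cz^\alpha$ there. By Plancherel's theorem, the energy of $w$ is at most
$$C\int|\hat q(\xi)|^2\Big[1+\xi^2\int_0^1\big(|\hat j|^2+|\hat j'|^2\big)(r(z)\xi)\,dz\Big]d\xi\le C\int(1+\xi^2)^s|\hat q(\xi)|^2d\xi .$$
Thus $q\in\mathcal T$, and Theorem 6.1 completes the proof. ∎

Sets carrying non-zero $H^s$ functions are studied by Hewett and Moiola [10]. Two examples of the familiar kind show that neither the measure nor the interior of $\{c=0\}$ decides uniqueness. Recall that every closed set is the zero set of some $c\in C_b^\infty$.

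First, remove from $[0,1]$ disjoint open intervals $J_n$ with dense union, such that $\sum|J_n|<1$ and $\sum|J_n|^{1/2-s}<\infty$. Since $\|1_{J_n}\|_{H^s}\le C|J_n|^{1/2-s}$, the indicator of the remaining set belongs to $H^s$. Uniqueness fails when this nowhere dense set is $\{c=0\}$.

Second, for every $n\ge1$, remove an open interval of relative length $4^{-n}$ from each dyadic subinterval of $[0,1]$ of length $2^{-n^2}$. The remaining set has measure at least $2/3$. Let $q\in H^s$ vanish outside it. Comparing $q$ on each dyadic interval with its zero values on the removed part gives
$$4^{-n}\|q\|_{L^2}^2\le C\,2^{-2sn^2}\|q\|_{H^s}^2$$
for every $n$, so $q=0$. Uniqueness therefore holds when this set is $\{c=0\}$, although $I<\infty$ and the individual noise vanishes on a set of positive measure.
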